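\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathop{\rm Re}\nolimits}
\newcommand{\I}{\mathop{\rm Im}\nolimits}
\newcommand{\ct}[1]{{\bf(\ref{#1})}}

\title{\Large\bf EXACT BOUND STATE AND CRITICAL CHARGE OF THE ONE-DIMENSIONAL HELIUM ATOM WITH CONTACT INTERACTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two electrons on a line, interacting with each other and with a fixed nucleus of charge $Z$ through $\delta$-potentials, are considered. The bound state is found in closed form for every $Z$ for which it exists. The Schr\"odinger equation is converted into a symmetric order-2 vector Riemann-Hilbert problem (RHP), and then into a scalar RHP on an elliptic surface. The energy is proved to be the only root, in a stated interval, of an equation made of three explicit integrals, and the wave function is given by quadratures. An exact equation for the critical charge follows. Its numerical solution, $Z_c\approx0.3724$, lies below the value $0.374903$ that goes back to Rosenthal (1971).
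\end{abstract}

\section{Introduction}

The simplest model of a two-electron atom is the operator
\begin{equation}
H=-\frac12\left(\frac{\partial^2}{\partial x^2}+\frac{\partial^2}{\partial y^2}\right)-Z\delta(x)-Z\delta(y)+g\,\delta(x-y),\qquad Z>0,\quad g>0.
\label{1.1}
\end{equation}
In atomic units $g=1$, and $Z$ is the nuclear charge. The model is the one-dimensional limit of the helium isoelectronic sequence \ct{her}. Its ground state energy also gives the leading term of the energy of a three-dimensional two-electron atom in a very strong magnetic field \ct{bau}. The basic questions are to find this energy and the critical charge $Z_c$ below which the second electron is no longer bound.

Rosenthal \ct{ros} reduced the problem to a one-dimensional integral equation and computed the energy numerically. The value $0.374903$ for the critical charge originates in that work. Cornean, Duclos and Ricaud \ct{cor} used the integral equations to prove sufficient conditions for binding, that is, upper bounds for $Z_c$.

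The obstacle to an exact solution is diffraction at the point where all three particles meet \ct{mcg}. The states of odd parity of two bosons with a point impurity have the Bethe form, but the even states, among them the ground state, do not \ct{bra}. Several other diffractive three-body problems were treated by the Sommerfeld-Maliuzhinets method \ct{mal} in \ct{mh1}, \ct{gau}, \ct{lip}. An algebraic formulation for three particles with general $\delta$-couplings was proposed in \ct{mh2}. To our knowledge, none of these works gives a closed-form equation for the energy of (\ref{1.1}) or for $Z_c$. The purpose of this paper is to obtain both.

The method comes from Antipov's solution \ct{ant} of electromagnetic diffraction by a right-angled impedance wedge. There, Laplace transforms and a reflection of the spectral variable lead to a vector RHP whose two unknowns are mirror images of each other. That problem is reduced to a scalar one on a Riemann surface, following \ct{moi}, and solved by Weierstrass integrals \ct{zve}. Owing to the symmetry, a single relation between elliptic integrals removes the essential singularity at infinity. We show that (\ref{1.1}) has the same structure, with two differences. First, our matrix coefficient contains two radicals, and the surface is produced by a quadratic form which the matrix preserves up to a factor. Second, all the zeros of the scalar solution are prescribed, so the Jacobi inversion problem has no unknown point and becomes the equation for the energy.

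In section 2 the eigenvalue problem is written as a boundary value problem in an octant. The vector RHP is stated and analyzed in section 3. Sections 4 and 5 solve it under one condition, $F=0$, with $F$ defined by (\ref{4.8}). In section 6 we build an eigenfunction from the solution. In section 7 we prove that the condition is also necessary and arrive at the main result, Theorem 7.2.

\section{Formulation: two electrons on a line}

We keep the parameter $g$ so that all formulas are homogeneous. The operator $H$ is defined by the closed semibounded form
$$
\frac12\iint|\nabla\psi|^2dx\,dy-Z\int|\psi(x,0)|^2dx-Z\int|\psi(0,y)|^2dy+g\int|\psi(x,x)|^2dx
$$
on $H^1(\mathbb R^2)$. By a bound state we mean an eigenfunction whose eigenvalue $E=-\kappa^2/2$ lies below the energy $-Z^2/2$ of the one-electron ion.

For $g=0$ the variables separate, and the spectrum consists of the simple eigenvalue $-Z^2$ and the ray $[-Z^2/2,\infty)$. By the min-max principle, for $g>0$ the spectrum below $-Z^2/2$ consists of at most one simple eigenvalue, and $E>-Z^2$. The function $e^{-Z|x|-Z|y|}$ has mean energy $-Z^2+gZ/2$ and is not an eigenfunction of $H$, so $\inf{\rm spec}\,H<-Z^2+gZ/2$. The quantity $\inf{\rm spec}\,H$ is concave, hence continuous, in $Z$. By scaling, $Z^{-2}\inf{\rm spec}\,H$ is a nondecreasing function of $g/Z$. These remarks prove the following.

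\medskip
{\sl Lemma 2.1. Let $g=1$, and define $\kappa(Z)\ge Z$ by $-\kappa(Z)^2/2=\min\{\inf{\rm spec}\,H,-Z^2/2\}$. The function $\kappa(Z)$ is continuous, and there is $Z_c\in[0,1]$ with the following properties. For $Z\le Z_c$ there is no bound state, and $\kappa(Z)=Z$. For $Z>Z_c$ there is exactly one, and
\begin{equation}
\max\{Z^2,\,2Z^2-Z\}<\kappa(Z)^2<2Z^2.
\label{2.1}
\end{equation}}

We seek an eigenfunction with the symmetries $\psi(x,y)=\psi(y,x)=\psi(-y,-x)$. It is determined by the two functions $\psi_1=\psi(x,y)$ and $\psi_2=\psi(x,-y)$ in the octant $x=r\cos\theta$, $y=r\sin\theta$, $0<\theta<\pi/4$. They have to satisfy $\nabla^2\psi_j=\kappa^2\psi_j$ and the boundary conditions
\begin{equation}
\psi_1=\psi_2,\qquad \frac1r\frac{\partial}{\partial\theta}(\psi_1+\psi_2)=-2Z\psi_1,\qquad\theta=0,
\label{2.2}
\end{equation}
\begin{equation}
\frac1r\frac{\partial\psi_1}{\partial\theta}=-\frac{g}{\sqrt2}\psi_1,\qquad \frac{\partial\psi_2}{\partial\theta}=0,\qquad\theta=\frac\pi4.
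\label{2.3}
\end{equation}
Conversely, let $(\psi_1,\psi_2)$ be a nonzero solution of this problem which is of class $H^1$ in the octant and smooth up to its open sides. Then $\psi\in H^1(\mathbb R^2)$. Green's formula gives the weak form of $H\psi=-\frac12\kappa^2\psi$ for test functions vanishing near the origin. Such functions are dense in $H^1(\mathbb R^2)$, and so $\psi$ is an eigenfunction.

To see which RHP has to be solved, introduce the Laplace transforms
$$
\Phi_1=\int_0^\infty e^{-px}\psi_1(x,0)\,dx,\qquad \Phi_2=\frac12\int_0^\infty e^{-px}\frac{\partial(\psi_1-\psi_2)}{\partial y}(x,0)\,dx.
$$
Let $p^2+q^2=\kappa^2$, $\R p>0$, $\R q>0$, and put $k=p-q$, $l=p+q$. Green's formula for $\psi_j$ and $e^{-px-qy}$ in the octant yields
\begin{equation}
\begin{aligned}
(q-Z)\Phi_1+\Phi_2&=-(g+k)\int_0^\infty e^{-lx}\psi_1(x,x)\,dx,\\
(q-Z)\Phi_1-\Phi_2&=-k\int_0^\infty e^{-lx}\psi_2(x,x)\,dx.
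\end{aligned}
\label{2.4}
\end{equation}
The integrals on the right do not change when $p$ and $q$ are interchanged, and can therefore be eliminated. The result is equation (\ref{3.3}) below. Our proofs use only the reverse passage, from the RHP to an eigenfunction, which is carried out in section 6.

\section{Vector RHP}

\subsection{Statement of the problem}

Put $\eta_0=2Z^2-\kappa^2$ and $q_0=\sqrt{\kappa^2-Z^2}$. From now on we assume that
\begin{equation}
0<g\le3Z,\qquad 0<\eta_0\le\min\{Z^2,\,gZ\}.
\label{3.1}
\end{equation}
The second restriction comes from (\ref{2.1}). It will be shown in section 7 that the first one excludes no bound state. The RHP is posed for $\kappa>Z$. The boundary case $\kappa=Z$ is needed only for the function $F$ defined in section 4.

We take $\eta=p^2-q^2$ as the spectral variable, so that
\begin{equation}
p=\sqrt{(\kappa^2+\eta)/2},\qquad q=\sqrt{(\kappa^2-\eta)/2},
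\label{3.2}
\end{equation}
with the principal branches. The interchange of $p$ and $q$ is the reflection $\eta\to-\eta$. Let $L$ be the imaginary axis, on which $q=\overline p$, and let $\mathbb C^+=\{\R\eta>0\}$. At the point $\eta_0$ we have $p=Z$ and $q=q_0$.

\medskip
{\it RHP. Find a vector $\Phi(\eta)=(\Phi_1,\Phi_2)^T$, analytic in $\mathbb C^+$ and continuous up to $L$, such that
\begin{equation}
\Phi(-\eta)=G(\eta)\Phi(\eta),\quad\eta\in L,\qquad
G=\frac1{g+k}\begin{pmatrix}\dfrac{k(Z-q)}{p-Z}&\dfrac g{p-Z}\\[3mm] g(q-Z)&-k\end{pmatrix},
\label{3.3}
\end{equation}
\begin{equation}
\Phi_1=p^{-1}+O(p^{-2}),\qquad\Phi_2=O(p^{-1}),\qquad\eta\to\infty,
\label{3.4}
\end{equation}
\begin{equation}
(Z-q_0)^2\Phi_1(\eta_0)+g\Phi_2(\eta_0)=0.
\label{3.5}
\end{equation}}

\noindent In terms of $\Phi^\pm(\eta)=\Phi(\pm\eta)$ this is a symmetric RHP in the sense of \ct{ant}. Condition (\ref{3.5}) cancels the pole of $G\Phi$ at $\eta_0$.

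\subsection{Analysis of the matrix $G(\eta)$}

Introduce the functions
\begin{equation}
\begin{gathered}
A=(Z^2-q^2)[\eta(Z+p)+g^2(Z-p)],\qquad B=4gp(Z^2+q^2),\\
C=\eta(Z-p)+g^2(Z+p),\\
D=2g^2[l(Z^2+pq)-k^2Z]-2k^2l(Z-p)(Z-q).
\end{gathered}
\label{3.6}
\end{equation}
The first three are polynomials in $p$ and are analytic in $\mathbb C^+$. The function $D$ is even in $\eta$. The discriminant of the form $A\Phi_1^2+B\Phi_1\Phi_2+C\Phi_2^2$ contains no radicals. It is the even quartic
\begin{equation}
\begin{gathered}
B^2-4AC=f(\eta)=(\eta^2-\eta_0^2)(\eta^2-\tau)+64g^2Z^4q_0^2,\\
\tau=g^2(2\kappa^2+16Z^2-g^2).
\end{gathered}
\label{3.7}
\end{equation}
The linear factors of the form are given by the rows $m(\eta,w)=(B+w,\;2C)$, where $w^2=f(\eta)$. They diagonalize the problem:
\begin{equation}
m(-\eta,-w)G(\eta)=\lambda(\eta,w)\,m(\eta,w),\qquad\lambda(\eta,w)=\frac{D-gw}{2(g+k)(p-Z)C(\eta)}.
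\label{3.8}
\end{equation}
In addition,
\begin{equation}
D^2-g^2f=4(g^2-k^2)(p-Z)(q-Z)C(\eta)C(-\eta).
\label{3.9}
\end{equation}
After the substitution $\eta=p^2-q^2$, $\kappa^2=p^2+q^2$, $w^2=f$, the relations (\ref{3.7}) to (\ref{3.9}) reduce to polynomial identities in $p,q,Z,g$, and are checked by expansion.

By (\ref{3.1}), $\tau\ge9g^2Z^2>\eta_0^2$. Hence
\begin{equation}
f(\eta)\ge(\eta_0^2-\eta^2)(\tau-\eta^2)>0,\qquad\eta\in L\cup[0,\eta_0),
\label{3.10}
\end{equation}
and $f(\eta_0)>0$ if $\kappa>Z$.

We next locate the zeros of the cubic
\begin{equation}
C=(2p^2-\kappa^2)(Z-p)+g^2(Z+p).
\label{3.11}
\end{equation}
In the closed half-plane $\overline{\mathbb C^+}$ we have $\R p>0$, and the real values of $p$ fill the ray $p\ge\kappa/\sqrt2$. The cubic is positive on $[\kappa/\sqrt2,Z]$. On $(Z,\infty)$ the function $(2p^2-\kappa^2)(p-Z)/(p+Z)$ increases from 0 to $\infty$ with positive derivative, so $C$ has one simple root $p_1$ there. The sum of the three roots is $Z$. Therefore the other two, if they are not real, have negative real parts. It follows that the only zero of $C$ in $\overline{\mathbb C^+}$ is the simple zero
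$$
\eta_1=2p_1^2-\kappa^2>\eta_0.
$$
We write $B_1=B(\eta_1)=4gp_1(Z^2+\kappa^2-p_1^2)$, so that $f(\eta_1)=B_1^2$. At $p=Z+g$ the cubic equals $-g(\eta_0+2gZ+g^2)<0$. At $p=g$ it equals $g^2(3Z-g)+\kappa^2(g-Z)$, which is positive if $g>Z$. Consequently,
\begin{equation}
\max\{Z,g\}<p_1<Z+g.
\label{3.12}
\end{equation}

On $L$ the number $k$ is imaginary and $l>0$, so $D>0$. By (\ref{3.9}), $D^2-g^2f=4|(g+k)(p-Z)C|^2>0$ there. Thus
\begin{equation}
\Lambda(\eta)=\frac12\log\frac{D+g\sqrt f}{D-g\sqrt f},\qquad\eta\in L,
\label{3.13}
\end{equation}
is a positive, even, real-analytic function. For large $|\eta|$ it is analytic in narrow sectors about $L$. In these sectors $|D|\asymp|\eta|^{5/2}$, and $\Lambda=O(|\eta|^{-1/2})$.

\section{Scalar RHP on a Riemann surface}

\subsection{Statement of the problem}

Let $\mathfrak R$ be the surface $w^2=f(\eta)$. It has genus 1 unless $f$ has double zeros, and the construction below covers that case too. Put
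\begin{equation}
\zeta(\eta,w)=m(\eta,w)\Phi(\eta)=(B+w)\Phi_1+2C\Phi_2.
\label{4.1}
\end{equation}
The rows $m(\eta,\pm w)$ are linearly independent on $L$. By (\ref{3.8}), the vector condition (\ref{3.3}) is equivalent to the scalar condition
\begin{equation}
\zeta(-\eta,-w)=\lambda(\eta,w)\zeta(\eta,w),\qquad\eta\in L,
\label{4.2}
\end{equation}
imposed on both sheets. Define
$$
\Pi(\eta)=4C(p-Z)(g+k)(g+l)=4C(p-Z)(g^2+2gp+\eta).
$$
The last factor has positive real part in $\overline{\mathbb C^+}$. So $\Pi$ is analytic there, and its only zeros are the simple zeros $\eta_0$ and $\eta_1$. From (\ref{3.8}) and (\ref{3.9}), for $\eta\in L$ and $w=\sqrt{f(\eta)}>0$,
\begin{equation}
\lambda(\eta,w)\lambda(\eta,-w)=\frac{\Pi(-\eta)}{\Pi(\eta)},\qquad\frac{\lambda(\eta,-w)}{\lambda(\eta,w)}=e^{2\Lambda(\eta)}.
\label{4.3}
\end{equation}

Two zeros of $\zeta$ are known in advance. By (\ref{4.1}), it vanishes at $(\eta_1,-B_1)$. Also, $\sqrt{f(\eta_0)}=8gZ^2q_0$, and
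\begin{equation}
\zeta\bigl(\eta_0,-\sqrt{f(\eta_0)}\bigr)=4gZ\,[(Z-q_0)^2\Phi_1(\eta_0)+g\Phi_2(\eta_0)],
\label{4.4}
\end{equation}
which vanishes exactly when (\ref{3.5}) holds. We therefore look for $\zeta$ in the form $\sqrt\Pi\,e^{\chi/2}$, where $\chi$ is odd in $w$ and $e^\chi$ vanishes at these two points.

\subsection{Solution with an essential singularity at infinity}

We need two paths on $\mathfrak R$, whose running point is denoted by $(t,\xi)$, $\xi^2=f(t)$. The path $c_0$ is $0\le t\le\eta_0$, $\xi=\sqrt{f(t)}$. The path $c_1$ goes from $(\eta_1,-B_1)$ to infinity. To define it, put
\begin{equation}
\beta=\tau+\eta_0^2,\qquad\Delta=\tfrac14(\tau-\eta_0^2)^2-64g^2Z^4q_0^2,\qquad W_1=\eta_1^2-\tfrac12\beta+B_1.
\label{4.5}
\end{equation}
We claim that $W_1>0$. Let $a=p_1-g$, $b=Z+g-p_1$, $d=p_1-Z$ and $\gamma=g/d$. By (\ref{3.12}), $a$, $b$ and $d$ are positive, and $\gamma>1$. Substituting $\eta_1=g^2(p_1+Z)/d$ and $\kappa^2=2p_1^2-\eta_1$ into (\ref{4.5}) and expanding, we obtain
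$$
\frac{W_1}{2d}=4\gamma a^3+(\gamma^3-3\gamma^2+8\gamma+4)a^2b+2[\gamma(\gamma-1)^2+2]ab^2+(\gamma-1)^2(\gamma+1)b^3.
$$
Every term is positive, which proves the claim.

Since $f(t)=(t^2-\beta/2)^2-\Delta$, the variable $W=t^2-\beta/2-\xi$ gives
\begin{equation}
t^2=\frac{W^2+\beta W+\Delta}{2W},\quad\xi=\frac{\Delta-W^2}{2W},\quad\frac{dt}\xi=-\frac{dW}{\sqrt{2W(W^2+\beta W+\Delta)}}.
\label{4.6}
\end{equation}
The quadratic $W^2+\beta W+\Delta$ equals $2W_1\eta_1^2>0$ at $W_1$ and increases for $W>W_1$. We let $c_1$ be the path $W_1\le W<\infty$, $t>0$. If $B_1\ge0$, its projection runs along $[\eta_1,\infty)$. If $B_1<0$, the projection first moves left to a simple zero $\eta_*$ of $f$, reached at $W=\sqrt\Delta$, and then runs to $+\infty$. By (\ref{3.10}), $\eta_*>\eta_0$ when $\kappa>Z$. In all cases $\xi=-t^2+O(1)$ at the far end of $c_1$.

Let $\kappa>Z$. For $\eta\in\mathbb C^+$ outside the projections of the paths, define the Weierstrass integral
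\begin{equation}
\chi(\eta,w)=2w\eta\left[\frac1\pi\int_0^\infty\frac{\Lambda(is)\,ds}{\sqrt{f(is)}\,(\eta^2+s^2)}+\int_{c_0\cup c_1}\frac{dt}{\xi\,(\eta^2-t^2)}\right].
\label{4.7}
\end{equation}
Since $2\eta/(\eta^2-t^2)=(\eta-t)^{-1}+(\eta+t)^{-1}$, these are Cauchy integrals. The Sokhotski-Plemelj formulas and the usual end-point estimates give the following properties.

(i) For $\eta\in L\setminus\{0\}$ and $w=\sqrt{f(\eta)}$, the limit values satisfy $\chi(\eta,w)+\chi(-\eta,w)=2\Lambda(\eta)$. Indeed, the principal value part of the first term and the whole second term are odd in $\eta$.

(ii) Across the projection of a path, $\chi$ jumps by $\pm2\pi i$ for each passage of the path, because $w/\xi=\pm1$ at $t=\eta$.

(iii) Near $(\eta_0,-\sqrt{f(\eta_0)})$ we have $\chi=\log(\eta-\eta_0)+O(1)$. If $B_1\ne0$, then near $(\eta_1,-B_1)$ we have $\chi=\log(\eta-\eta_1)+O(1)$. Near a branch point lying on $c_1$, the inverse square root singularity of the integral is cancelled by the factor $w$, and $\chi$ is bounded.

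In general $\chi$ grows like $\eta$ at infinity, so that $e^{\chi/2}$ is essentially singular there.

\subsection{Jacobi inversion problem}

Define
\begin{equation}
\begin{split}
F(Z,g,\kappa)={}&\frac1\pi\int_0^\infty\frac{\Lambda(is)\,ds}{\sqrt{f(is)}}+\int_0^{\eta_0}\frac{dt}{\sqrt{f(t)}}\\
&-\int_{W_1}^\infty\frac{dW}{\sqrt{2W(W^2+\beta W+\Delta)}}.
\end{split}
\label{4.8}
\end{equation}
All the square roots are positive. The function $F$ is homogeneous of degree $-2$. It is continuous on the whole set (\ref{3.1}), including $\kappa=Z$. This follows by dominated convergence, with (\ref{3.10}) used for the second integral.

The identity $(\eta^2-t^2)^{-1}=\eta^{-2}+t^2\eta^{-2}(\eta^2-t^2)^{-1}$ and (\ref{4.6}) turn (\ref{4.7}) into
$$
\chi=\frac{2w}\eta\left[F-\frac1\pi\int_0^\infty\frac{s^2\Lambda(is)\,ds}{\sqrt{f(is)}\,(\eta^2+s^2)}+\int_{c_0\cup c_1}\frac{t^2dt}{\xi\,(\eta^2-t^2)}\right].
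$$
The density of the first integral is $O(s^{-1/2})$, so this integral is $O(|\eta|^{-3/2})$. The integral over $c_0$ is $O(\eta^{-2})$. On $c_1$ we have $t^2/\xi=-1+O(t^{-2})$, and the integral equals $\pm\pi i/(2\eta)+O(\eta^{-2})$ for $\pm\I\eta>0$. These estimates are uniform up to the contours, since the densities are analytic in sectors about the tails of the contours, and the tails can be turned away from $\eta$. We have thus obtained the following result.

\medskip
{\sl Theorem 4.1. Let (\ref{3.1}) hold and $\kappa>Z$. Then the function (\ref{4.7}) has the properties (i) to (iii). If $F(Z,g,\kappa)=0$, then in addition
\begin{equation}
\chi(\eta,w)=\pm\pi i\,\frac w{\eta^2}+O(|\eta|^{-1/2}),\qquad\eta\to\infty,\quad\R\eta\ge0,\quad\pm\I\eta>0.
\label{4.9}
\end{equation}}

In \ct{ant} the corresponding relation is solved for the end point of a path. Here both end points are fixed, and $F=0$ is an equation for $\kappa$.

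\section{Solution to the vector RHP}

Assume that $\kappa>Z$ and $F=0$. Fix a branch of $\sqrt\Pi$ in the half-plane $\mathbb C^+$ cut along $(0,\eta_0]$ and $[\eta_1,\infty)$. Put
\begin{equation}
\Phi_1=\frac{\sqrt\Pi}{w}\sinh\frac\chi2,\qquad\Phi_2=\frac1{2C}\left(\sqrt\Pi\cosh\frac\chi2-B\Phi_1\right).
\label{5.1}
\end{equation}
Then the function (\ref{4.1}) is $\zeta=\sqrt\Pi\,e^{\chi/2}$.

\subsection{Analyticity and behavior at infinity}

Since $\chi$ is $w$ times a function of $\eta$, the expressions (\ref{5.1}) are even and entire in $w$. They are therefore functions of $\eta$ alone, and are regular at those zeros of $f$ which are off the paths.

Across either cut, $\sqrt\Pi$ changes sign, and by (ii) so do $\sinh(\chi/2)$ and $\cosh(\chi/2)$. The interval $(\eta_*,\eta_1)$, when present, is passed twice, and nothing changes across it. Hence $\Phi_1$ and $\sqrt\Pi\cosh(\chi/2)$ are single-valued in $\mathbb C^+$, with at most isolated singularities at $\eta_0$, $\eta_1$ and $\eta_*$. By (iii), $\zeta$ is bounded near these points on both sheets, and $1/w$ has at most an inverse square root singularity. So these singularities are removable.

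Again by (iii), $\zeta$ tends to zero at $(\eta_1,-B_1)$, also when $B_1=0$. Thus $2C\Phi_2=\zeta-(B+w)\Phi_1$ vanishes at $\eta_1$, and $\Phi_2$ is analytic there. The function $\zeta$ also vanishes at $(\eta_0,-\sqrt{f(\eta_0)})$, and (\ref{4.4}) gives (\ref{3.5}).

The first integral in (\ref{4.7}) and the integral over $c_0$ unfold into Cauchy integrals over $L$ and $[-\eta_0,\eta_0]$ with analytic densities. Therefore $\Phi$ continues analytically across every point of $L$, including $\eta=0$.

At infinity, $\eta\sim2p^2$, $\Pi=-16p^6(1+O(p^{-1}))$ and $w^2=16p^8(1+O(p^{-2}))$. By (\ref{4.9}), $\cosh(\chi/2)=O(p^{-1})$. It follows that $(p\Phi_1)^2=1+O(p^{-1})$. Since $B=O(p^3)$ and $C\sim-2p^3$, we also get $\Phi_2=O(p^{-1})$. With the appropriate sign of $\sqrt\Pi$, this is (\ref{3.4}).

\subsection{Boundary condition}

Let $\eta\in L\setminus\{0\}$ and $w=\sqrt{f(\eta)}$. By (i) and (\ref{4.3}),
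$$
\zeta(-\eta,-w)^2=\Pi(-\eta)e^{\chi(\eta,w)-2\Lambda(\eta)}=\lambda(\eta,w)^2\zeta(\eta,w)^2\ne0.
$$
So (\ref{4.2}) holds on this sheet up to a sign $\epsilon$, which is constant on each half of $L$. Since $\zeta(\eta,w)\zeta(\eta,-w)=\Pi(\eta)$, the first relation in (\ref{4.3}) shows that the same sign occurs on the other sheet. Hence $\Phi(-\eta)=\epsilon G(\eta)\Phi(\eta)$.

Now let $\eta\to\infty$ along either half of $L$. By (\ref{3.4}), the first component of $G\Phi$ is asymptotic to $-q/p^2\sim1/q$, and so is $\Phi_1(-\eta)$. Therefore $\epsilon=1$, and we have proved

\medskip
{\sl Theorem 5.1. Let (\ref{3.1}) hold, $\kappa>Z$ and $F(Z,g,\kappa)=0$. Then the vector (\ref{5.1}) solves the RHP (\ref{3.3}) to (\ref{3.5}).}

\section{Sommerfeld integral representation: the wave function}

\subsection{Analytic continuation of the spectra}

We now regard $\Phi$ as a function of $p$ in the domain $P_0=\{\R p>0,\ \R p^2>\kappa^2/2\}$. If $p$ lies in $P_1=\{\R p^2<\kappa^2/2\}$, then $q=\sqrt{\kappa^2-p^2}\in P_0$. Relation (\ref{3.3}), with $p$ and $q$ interchanged, continues $\Phi$ across the boundary of $P_0$ into $P_1$:
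\begin{equation}
\begin{aligned}
\Phi_1(p)&=\frac{(q-p)(Z-p)\Phi_1(q)+g\Phi_2(q)}{(g+q-p)(q-Z)},\\
\Phi_2(p)&=\frac{g(p-Z)\Phi_1(q)-(q-p)\Phi_2(q)}{g+q-p}.
\end{aligned}
\label{6.1}
\end{equation}
In $P_1$ we have $|q^2|>|p^2|$ and $\R q^2>\R p^2$. Hence $\R q>|\R p|$, and $g+q-p\ne0$. The factor $q-Z$ has simple zeros at $p=\pm q_0$, and at $p=q_0$ the numerator vanishes by (\ref{3.5}). So the only possible pole is $p=-q_0$. Since $q^2=\kappa^2-p^2$ and $|q-p|\asymp|p|$ at infinity, (\ref{6.1}) also shows that (\ref{3.4}) remains valid in $P_1$.

Choose $\varepsilon\in(0,\pi/8)$ with $\kappa\sin2\varepsilon<q_0$. The spectra
\begin{equation}
S_j(\alpha)=(\kappa\sin\alpha-Z)\Phi_1(\kappa\cos\alpha)-(-1)^j\Phi_2(\kappa\cos\alpha),\qquad j=1,2,
\label{6.2}
\end{equation}
are analytic for $|\R\alpha|\le\pi/2+2\varepsilon$. The line $\R\alpha=\pi/4$ corresponds to $L$, and there (\ref{3.3}) reads
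\begin{equation}
S_1\left(\frac\pi2-\alpha\right)=\frac{g-k}{g+k}S_1(\alpha),\quad S_2\left(\frac\pi2-\alpha\right)=-S_2(\alpha),\quad k=\kappa(\cos\alpha-\sin\alpha).
\label{6.3}
\end{equation}
We have $\R k\ge0$ for $-\pi/2\le\R\alpha\le\pi/4$. Therefore (\ref{6.3}) continues the spectra without poles to the strip $-\pi/2-2\varepsilon\le\R\alpha\le\pi$. By (\ref{3.4}), throughout this strip
\begin{equation}
S_j(\alpha)=\pm i+O(e^{-|\I\alpha|}),\qquad\I\alpha\to\pm\infty.
\label{6.4}
\end{equation}

\subsection{The eigenfunction}

For $r>0$ and $0\le\theta\le\pi/4$ put
\begin{equation}
\psi_j(r,\theta)=\frac1{4\pi i}\int_{\pi/2+\varepsilon-i\infty}^{\pi/2+\varepsilon+i\infty}e^{\kappa r\cos\alpha}\,[S_j(\theta+\alpha)-S_j(\theta-\alpha)]\,d\alpha.
\label{6.5}
\end{equation}
On the contour, $|e^{\kappa r\cos\alpha}|=e^{-\kappa r\sin\varepsilon\cosh\I\alpha}$. So $\psi_j$ is smooth for $r>0$, and it decays exponentially, together with its gradient, as $r\to\infty$. Taking $\theta\pm\alpha$ as the variable of integration writes $\psi_j$ locally as a superposition of the functions $e^{\kappa r\cos(\alpha-\theta)}$. Hence $\nabla^2\psi_j=\kappa^2\psi_j$. Integration by parts gives
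$$
\frac1r\frac{\partial\psi_j}{\partial\theta}=\frac1{4\pi i}\int e^{\kappa r\cos\alpha}\kappa\sin\alpha\,[S_j(\theta+\alpha)+S_j(\theta-\alpha)]\,d\alpha.
$$
By (\ref{6.2}),
$$
S_j(\alpha)-S_j(-\alpha)=2\kappa\Phi_1\sin\alpha,\qquad S_j(\alpha)+S_j(-\alpha)=-2Z\Phi_1-2(-1)^j\Phi_2,
$$
and (\ref{2.2}) follows. Replacing $\alpha$ by $\pi/4-\alpha$ in (\ref{6.3}), so that $k=\sqrt2\kappa\sin\alpha$, we obtain (\ref{2.3}).

It remains to examine the vertex. Write (\ref{6.5}) as the integral of $e^{\kappa r\cos\alpha}S_j(\theta+\alpha)$ up the line $\R\alpha=\pi/2+\varepsilon$ and down the line $\R\alpha=-\pi/2-\varepsilon$. Adding the real segment between the lines, run in both directions, we get an upper and a lower Sommerfeld loop. The constants $\pm i$ in (\ref{6.4}) contribute the Bessel function $I_0(\kappa r)$. The contribution of the remainders tends to zero as $r\to0$, by dominated convergence and Cauchy's theorem. Its gradient is
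$$
O\left(1+\int_0^\infty e^{-\kappa r\sin\varepsilon\cosh s}ds\right)=O(\log r^{-1}).
$$
Thus $\psi_j$ is of class $H^1$ in the octant, and $\psi_j\to1$ at the vertex. In view of section 2, this gives

\medskip
{\sl Theorem 6.1. Let (\ref{3.1}) hold, $\kappa>Z$ and $F(Z,g,\kappa)=0$. Then $-\kappa^2/2$ is an eigenvalue of $H$, and (\ref{6.5}) is the eigenfunction with $\psi(0,0)=1$.}

\section{Ionization threshold}

\subsection{The case $\kappa=Z$}

By homogeneity we may take $\kappa=Z=1$. Let $1\le g\le3$ and $N(g)=F(1,g,1)$. Now
$$
f=(\eta^2-1)(\eta^2-\tau),\qquad\tau=g^2(18-g^2),\qquad\eta_1=2p_1^2-1,
$$
where $p_1>1$ solves $(2p^2-1)(p-1)=g^2(p+1)$. The cubic (\ref{3.11}) is positive at $p=\sqrt2$, so $B_1<0$, and the path $c_1$ turns at $\eta_*=\sqrt\tau$. The substitution $t\to\sqrt\tau/t$ shows that the integrals of $f^{-1/2}$ over $(0,1)$ and $(\sqrt\tau,\infty)$ are equal. Therefore $N=N_1-N_2$, where
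\begin{equation}
N_1=\frac1\pi\int_0^\infty\frac{\Lambda(is)\,ds}{\sqrt{(s^2+1)(s^2+\tau)}},\qquad N_2=\int_{\sqrt\tau}^{\eta_1}\frac{dt}{\sqrt{(t^2-1)(t^2-\tau)}}.
\label{7.1}
\end{equation}
For $\eta=is$ we have $l=(1+\sqrt{1+s^2})^{1/2}$ and $s^2=l^4-2l^2$. With
$$
T=g^2(l^2+3l+4)+l(l-1)(l^2-2),
$$
formulas (\ref{3.6}) and (\ref{3.13}) become
\begin{equation}
D=(l-1)T,\qquad\tanh\Lambda(is)=\frac{g(l+1)\sqrt{s^2+\tau}}T.
\label{7.2}
\end{equation}
The function $N$ is real-analytic on $[1,3]$. We determine its signs at the end points.

Let $g=3$, so that $\tau=81$. Then
$$
T^2-18(l+1)^2(s^2+81)=(l^2-2)\left[l^3(l^3-2l^2-l+4)+79l^2+414l+81\right].
$$
This is nonnegative for $l\ge\sqrt2$, because $l^3-2l^2-l+4=(l-2)^2(l+2)+3l-4>0$. Hence $\tanh\Lambda\le1/\sqrt2$. By Gauss's formula, the integral of $f(is)^{-1/2}$ over $(0,\infty)$ is $\pi/(2M)$, where $M>\sqrt{15}$ is the arithmetic-geometric mean of 1 and 9. The cubic is positive at $p=3.05$, so $\eta_1>17.6$. Thus
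$$
N_1<\frac{\log(1+\sqrt2)}{2\sqrt{15}}<0.114<\frac19\arccos\frac9{17.6}=\int_9^{17.6}\frac{dt}{t\sqrt{t^2-81}}<N_2.
$$

Let $g=1$, so that $\tau=17$ and $\eta_1=2+\sqrt5$. We have $\Lambda\ge\sqrt f/D$. The function $D$ increases with $s$. It is less than $6.4$ at $s=1$ and less than $11.6$ at $s=2$. Thus
$$
N_1>\frac1\pi\left(\frac1{6.4}+\frac1{11.6}\right)>0.07>\frac14\,{\rm arcosh}\frac{2+\sqrt5}{\sqrt{17}}>N_2.
$$

{\sl Lemma 7.1. $N(3)<0<N(1)$.}

\subsection{Energy and critical charge}

We return to $g=1$ and write $F(Z,\kappa)=F(Z,1,\kappa)$. Then $F(Z,Z)=Z^{-2}N(1/Z)$ for $1/3\le Z\le1$. Put $\kappa_-(Z)=\max\{Z^2,2Z^2-Z\}^{1/2}$ and, with $\kappa(Z)$ and $Z_c$ as in Lemma 2.1,
$$
\begin{aligned}
\Omega_+&=\{(Z,\kappa):\ Z>1/3,\ \kappa(Z)<\kappa<\sqrt2Z\},\\
\Omega_-&=\{(Z,\kappa):\ Z>\max\{1/3,Z_c\},\ \kappa_-(Z)<\kappa<\kappa(Z)\}.
\end{aligned}
$$
By Lemma 2.1, both sets are connected and lie in the range (\ref{3.1}), with $\kappa>Z$. The function $F$ has no zero in either of them. Indeed, by Theorem 6.1 a zero would produce a bound state with $\kappa\ne\kappa(Z)$. So $F$ has a constant sign on each set.

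The point $(1,1)$ lies in the closure of $\Omega_-$, because $Z_c\le1$. By Lemma 7.1, $F>0$ on $\Omega_-$. Since $F(1/3,1/3)<0$, the point $(1/3,1/3)$ is not in the closure of $\Omega_-$, which means that $Z_c>1/3$. This point is then in the closure of $\Omega_+$, and so $F<0$ on $\Omega_+$. In turn, $(1,1)$ is not in the closure of $\Omega_+$, and $Z_c<1$.

Every point $(Z,\kappa(Z))$ with $Z\ge Z_c$ is in the closures of both sets, and therefore $F(Z,\kappa(Z))=0$. Finally, by continuity, $F(Z,Z)\le0$ on $[1/3,Z_c]$ and $F(Z,Z)\ge0$ on $[Z_c,1]$. The zeros of the analytic function $N$ are isolated, so $1/Z_c$ is its only sign change. This proves our main result.

\medskip
{\sl Theorem 7.2. Let $H$ be the operator (\ref{1.1}) with $g=1$.

(a) The function $N=N_1-N_2$ given by (\ref{7.1}) and (\ref{7.2}) changes sign at exactly one point $g_c$ of the interval $(1,3)$. A bound state exists if and only if $Z>Z_c=1/g_c$.

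(b) For every $Z>Z_c$ the equation
$$
\frac1\pi\int_0^\infty\frac{\Lambda(is)\,ds}{\sqrt{f(is)}}+\int_0^{2Z^2-\kappa^2}\frac{dt}{\sqrt{f(t)}}=\int_{W_1}^\infty\frac{dW}{\sqrt{2W(W^2+\beta W+\Delta)}},
$$
whose terms are defined by (\ref{3.7}), (\ref{3.13}) and (\ref{4.5}), has exactly one root $\kappa>0$ with $\max\{Z^2,2Z^2-Z\}<\kappa^2<2Z^2$. The only eigenvalue of $H$ below $-Z^2/2$ is $E=-\kappa^2/2$.

(c) The eigenfunction is given by (\ref{6.5}), (\ref{6.2}), (\ref{5.1}) and (\ref{4.7}).}

\subsection{Numerical values}

The figures in this subsection come from ordinary numerical quadrature. They are not certified enclosures, and no proof depends on them. For $g=1/Z$ the integrals (\ref{7.1}) take the following values.
\begin{center}
\begin{tabular}{lcc}
$Z$&$N_1$&$N_2$\\\hline
0.37241&0.10773&0.10773\\
0.374903&0.10855&0.10736
\end{tabular}
\end{center}
Thus $Z_c\approx0.3724$, and the atom is still bound at $Z=0.374903$. Numerically, the latter value coincides with the root of
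$$
\int_{-\infty}^\infty\frac{\cosh^2u\,du}{\cosh^22u\,(1+\sqrt2Z\cosh u)}=\frac\pi4.
$$
This is the approximate threshold condition that results when $\psi$ is written as a single layer potential whose density on the coordinate axes is taken to be constant.

For the negative hydrogen ion, $Z=1$, the three integrals in Theorem 7.2(b) equal $0.29934$, $0.14276$ and $0.44210$ at $\kappa^2=1.29445$. Hence $E\approx-0.6472$, in agreement with the known numerical value $-0.647$.

\section*{Conclusions}

The discrete spectrum of the one-dimensional helium atom with contact interactions has been determined exactly for all nuclear charges, although the ground state is not of the Bethe form. The exchange of the two electrons leads to a symmetric vector RHP of the kind that arises in wedge diffraction \ct{ant}. Its coefficient preserves, up to a factor, a quadratic form whose discriminant is an even quartic. This reduces the problem to a scalar one on an elliptic surface. The condition that removes the essential singularity of the scalar solution has been shown to be necessary and sufficient for an eigenvalue. At the ionization threshold it becomes an exact equation for the critical charge. Scattering states and an attractive pair interaction have not been treated here.

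\vspace{.1in}
\centerline{\Large\bf References}

\begin{enumerate}
\item\label{her} D. R. Herrick and F. H. Stillinger, Variable dimensionality in atoms and its effect on the ground state of the helium isoelectronic sequence, {\it Phys. Rev. A} {\bf 11} (1975) 42-53.

\item\label{bau} B. Baumgartner, J. P. Solovej and J. Yngvason, Atoms in strong magnetic fields: the high field limit at fixed nuclear charge, {\it Commun. Math. Phys.} {\bf 212} (2000) 703-724.

\item\label{ros} C. M. Rosenthal, Solution of the delta function model for heliumlike ions, {\it J. Chem. Phys.} {\bf 55} (1971) 2474-2483.

\item\label{cor} H. D. Cornean, P. Duclos and B. Ricaud, On critical stability of three quantum charges interacting through delta potentials, {\it Few-Body Systems} {\bf 38} (2006) 125-131.

\item\label{mcg} J. B. McGuire, Study of exactly soluble one-dimensional $N$-body problems, {\it J. Math. Phys.} {\bf 5} (1964) 622-636.

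\item\label{bra} D. Braak, J. M. Zhang and M. Kollar, Integrability and weak diffraction in a two-particle Bose-Hubbard model, {\it J. Phys. A} {\bf 47} (2014) 465303.

\item\label{mal} G. D. Maliuzhinets, Excitation, reflection and emission of surface waves from a wedge with given face impedances, {\it Sov. Phys. Dokl.} {\bf 3} (1958) 752-755.

\item\label{mh1} J. B. McGuire and C. A. Hurst, The scattering of three impenetrable particles in one dimension, {\it J. Math. Phys.} {\bf 13} (1972) 1595-1607.

\item\label{gau} M. Gaudin and B. Derrida, Solution exacte d'un probl\`eme mod\`ele \`a trois corps. Etat li\'e, {\it J. Physique} {\bf 36} (1975) 1183-1197.

\item\label{lip} K. Lipszyc, On the application of the Sommerfeld-Maluzhinetz transformation to some one-dimensional three-particle problems, {\it J. Math. Phys.} {\bf 21} (1980) 1092-1102.

\item\label{mh2} J. B. McGuire and C. A. Hurst, Three interacting particles in one dimension: an algebraic approach, {\it J. Math. Phys.} {\bf 29} (1988) 155-168.

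\item\label{ant} Y. A. Antipov, Diffraction of an obliquely incident electromagnetic wave by an impedance right-angled concave wedge, arXiv:1304.3968 (2013).

\item\label{moi} N. G. Moiseev, Factorization of matrix functions of special form, {\it Sov. Math. Dokl.} {\bf 39} (1989) 264-267.

\item\label{zve} E. I. Zverovich, Boundary value problems in the theory of analytic functions in H\"older classes on Riemann surfaces, {\it Russian Math. Surveys} {\bf 26} (1971) 117-192.
\end{enumerate}

\end{document}
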